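\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{A synchronization property of primitive automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The width of a self-map of a finite set is the number of periodic points that can be reached from non-periodic points. Let $\A$ be a primitive automaton in which every letter has deficiency at most one or width at most two. We show that $\A$ is synchronizing unless all its letters are permutations. This proves the strong form of a conjecture of Rystsov and Szyku{\l}a, and the bound on the width is optimal. We also show that a primitive permutation group synchronizes every non-bijective map with at most two non-trivial kernel classes.
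\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper is concerned with conditions under which a primitive automaton must be synchronizing.

An \emph{automaton} $\A=(Q,\Sigma)$ consists of a finite non-empty set $Q$ of \emph{states} and a finite family $\Sigma$ of maps $Q\to Q$, called \emph{letters}. Maps act on the right. A \emph{word} is a composition of letters, possibly empty. The \emph{rank} of a map $t:Q\to Q$ is $|Qt|$, its \emph{deficiency} is $|Q|-|Qt|$, and its \emph{kernel classes} are the non-empty preimages of points. A kernel class is \emph{non-trivial} if it has more than one element. We call $\A$ \emph{synchronizing} if some word has rank one. A \emph{congruence} of $\A$ is an equivalence relation on $Q$ that is preserved by every letter. We call $\A$ \emph{primitive} if its only congruences are equality and the universal relation.

The relation between these two notions has been studied most thoroughly for groups. A permutation group $G$ on $Q$ is said to \emph{synchronize} a map $f$ if the automaton $(Q,G\cup\{f\})$ is synchronizing. Rystsov \cite{Rys95} proved that a primitive group synchronizes every map of deficiency one. This was extended to deficiency two by Ara\'ujo and Cameron \cite{AC14}, and to deficiencies three and four by Ara\'ujo, Bentz, Cameron, Royle and Schaefer \cite{ABCRS16}. Some restriction on the map is necessary, since not every primitive group synchronizes every non-bijective map; see \cite{ACS17,Neu09}.

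Rystsov and Szyku{\l}a \cite{RS23} took up the corresponding problem for general automata. There the permutation letters need not generate a transitive group, and there may be none at all. They restricted the letters by means of their functional graphs. The \emph{functional graph} of $t$ has vertex set $Q$ and edges $q\to qt$. Each of its components consists of one cycle, possibly with trees attached. On the basis of partial results and experiments they proposed the following statement, which they call the strong variant of their conjecture.

\begin{conj}[{\cite[Conjecture 8]{RS23}}]\label{conj}
Let $\A$ be a primitive automaton in which each letter $t$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $t$ is a permutation;
\item[(b)] $t$ has deficiency one;
\item[(c)] one component of the functional graph of $t$ has a cycle of length at most two, and all the other components are cycles.
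\end{itemize}
Then $\A$ is synchronizing, unless all its letters are permutations.
\end{conj}

The weak variant, in which only (a) and (b) are allowed, was proved by Volkov \cite{Vol24}. Using a lemma from Trahtman's solution of the road coloring problem \cite{Tra09}, he showed that one letter of deficiency one already makes a primitive automaton synchronizing. He also showed that a word of rank two has the same effect. The cycles of length two in (c) are of a different nature: a single such letter is not enough (see Example \ref{e:five}), so a proof has to use the hypothesis on all the letters together. As far as we know, this case has remained open.

We prove Conjecture \ref{conj} in a stronger and optimal form. Call a state $q$ \emph{periodic} for $t$ if $qt^j=q$ for some $j\ge1$, and \emph{transient} otherwise. Let $R(t)$ be the set of periodic states of the form $qt^j$ with $q$ transient and $j\geq 1$. Thus $R(t)$ is the union of the cycles that have a tree attached. We call $|R(t)|$ the \emph{width} of $t$, and the list of the lengths of these cycles the \emph{type} of $t$. Permutations are the maps of width zero. The other maps in (c) are those of type $(1)$ or $(2)$.

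\begin{thm}\label{t:main}
\begin{itemize}
\item[(i)] Let $\A$ be a primitive automaton in which every letter has deficiency at most one or width at most two. Then either $\A$ is synchronizing, or all its letters are permutations.
\item[(ii)] For every partition $\lambda$ of an integer $m\ge3$, there is a primitive non-synchronizing automaton in which one letter has type $\lambda$ and all the other letters are permutations.
\end{itemize}
\end{thm}

So the types that may be allowed in (c) are exactly $(1)$, $(2)$ and $(1,1)$. The last one is not covered by Conjecture \ref{conj}. The same method gives a result for groups in which the deficiency is unrestricted.

\begin{thm}\label{t:group}
A primitive permutation group on a finite set $Q$ synchronizes every non-bijective map $Q\to Q$ that has at most two non-trivial kernel classes.
\end{thm}

The kernel classes of such a map have sizes $(p,q,1,\ldots,1)$, say with $p\ge q$. The case $q=1$ is proved in \cite{AC14}, and the cases $q=2,3$ in \cite{ABCRS16}.

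We briefly describe the argument. If a primitive automaton is not synchronizing, then it has no two distinct states that are stable in the sense of Culik, Karhum\"aki and Kari \cite{CKK02}. Trahtman's idea is to look, inside an image of minimal size, at the states that are farthest from the cycles of a letter. In the absence of stable pairs there must be at least two such states. For the letters in Theorem \ref{t:main}(i) there are exactly two, and we show that each of them determines the other. This leads us to call two states companions if they lie in the same minimal images. In general companionship is not a congruence. Under our hypothesis, however, the states that are companions only of themselves form a proper invariant set, which must be empty. It follows that companionship is a congruence with classes of size two, and this contradicts primitivity.

Section \ref{S2} introduces companions and proves the key property, Proposition \ref{p:key}. Theorems \ref{t:main} and \ref{t:group} are proved in Sections \ref{S3} and \ref{S4}. In Section \ref{S5} we describe what the argument gives without primitivity.

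\section{Minimal images and a key property}\label{S2}

Throughout this section $\A=(Q,\Sigma)$ is \emph{strongly connected}, which means that every state can be sent to every other state by a word.

\subsection{Minimal images and stable pairs}

The material of this subsection is essentially contained in \cite{CKK02,Tra09}. We include the short proofs.

Let $r$ be the least rank of a word, called the \emph{rank of $\A$}, and let
\[
\K=\{Qw:\ w\text{ is a word of rank }r\}
\]
be the family of \emph{minimal images}. If $K=Qw\in\K$ and $u$ is a word, then $Ku=Qwu$ has at least $r$ elements. Hence
\begin{equation}\label{e:inj}
u\text{ is injective on }K,\qquad Ku\in\K .
\end{equation}
By \eqref{e:inj} and strong connectivity, every state belongs to some member of $\K$.

Write $p\sim q$ if $pw=qw$ for every word $w$ of rank $r$. This is the \emph{stability relation} of \cite{CKK02}. It is a congruence, because $uw$ has rank $r$ whenever $w$ does. It is universal if and only if $r=1$. We say that $\A$ is \emph{reduced} if $\sim$ is equality. In particular, a strongly connected primitive automaton that is not synchronizing is reduced.

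\begin{lem}\label{l:diff}
Suppose that $\A$ is reduced.
\begin{itemize}
\item[(i)] If $K,K'\in\K$, then $|K\setminus K'|\ne1$.
\item[(ii)] Let $K_1,K_1',K_2,K_2'\in\K$ satisfy $K_1'\setminus K_1=K_2'\setminus K_2$. If $K_1\setminus K_1'=\{a,b_1\}$ and $K_2\setminus K_2'=\{a,b_2\}$ with $b_1,b_2\neq a$, then $b_1=b_2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $w$ be a word of rank $r$. By \eqref{e:inj}, $w$ maps every member of $\K$ bijectively onto $Qw$. So for $K,K'\in\K$,
\begin{equation}\label{e:bal}
(K\setminus K')w=Qw\setminus (K\cap K')w=(K'\setminus K)w .
\end{equation}
If $K\setminus K'=\{p\}$, then $K'\setminus K=\{q\}$ for some $q\ne p$, and \eqref{e:bal} gives $p\sim q$. This is impossible, which proves (i).

In the situation of (ii), \eqref{e:bal} gives $\{aw,b_1w\}=\{aw,b_2w\}$. Both $b_1w$ and $b_2w$ differ from $aw$ by \eqref{e:inj}, so they are equal. As $w$ was arbitrary, $b_1\sim b_2$, and so $b_1=b_2$.
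\end{proof}

For a word $t$, let $T(t)$ denote its set of transient states. The \emph{level} of a state $q$ is the least $j\ge0$ such that $qt^j$ is periodic. Put $e_t=t^M$, where $M=|Q|!$. Then $e_t$ fixes every periodic state and maps $T(t)$ into $R(t)$.

\begin{lem}\label{l:top}
Suppose that $\A$ is reduced. Let $t$ be a word and $K\in\K$. Write $T=T(t)$ and $e=e_t$.
\begin{itemize}
\item[(i)] $K\setminus Ke=K\cap T$, and $Ke\setminus K=(K\cap T)e\subset R(t)$.
\item[(ii)] If $K\cap T\ne\emptyset$, then the largest level occurring in $K$ is attained by at least two states of $K$.
\item[(iii)] The word $t$ does not have deficiency one.
\end{itemize}
\end{lem}

\begin{proof}
The set $Ke$ consists of periodic states and contains the periodic states of $K$. Hence $K\cap Ke=K\setminus T$. Since $e$ is injective on $K$, (i) follows.

For (ii), let $L\geq1$ be the largest level in $K$ and put $K'=Kt^{L-1}\in\K$. The transient states of $K'$ are precisely the images of the states of level $L$ in $K$. By (i) they form the set $K'\setminus K'e$. This set is non-empty, so by Lemma \ref{l:diff}(i) it has at least two elements.

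For (iii), suppose that $q_0$ is the only state outside $Qt$. A preimage of a transient state is transient and has larger level. Taking preimages repeatedly, we see that every transient state has the form $q_0t^j$. Hence distinct transient states have distinct levels. This contradicts (ii) for any $K\in\K$ containing $q_0$.
\end{proof}

\subsection{Companions}

\begin{de}
Two states $p,q$ are \emph{companions}, written $p\approx q$, if every $K\in\K$ contains either both of them or neither of them.
\end{de}

This is an equivalence relation. From now on, a \emph{class} means an equivalence class of $\approx$. The following example shows that $\approx$ need not be a congruence. Other small primitive non-synchronizing automata can be found in \cite{RS23}.

\begin{ex}\label{e:five}
Let $Q=\{0,1,2,1',2'\}$. Take as letters the permutations $x=(1\ 2)$ and $y=(1\ 1')(2\ 2')$, and the map
\[
z:\quad 0\mapsto1,\qquad 1,1'\mapsto0,\qquad 2,2'\mapsto2,
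\]
which has type $(2,1)$. Each letter maps each of the sets $\{0,1,2\}$ and $\{0,1',2'\}$ onto one of them, and $Qz=\{0,1,2\}$. So the rank is three and these two sets form $\K$. The classes are $\{0\}$, $\{1,2\}$ and $\{1',2'\}$, and $z$ does not respect them.

The automaton is primitive. Indeed, the group $\langle x,y\rangle$ has three orbits on unordered pairs of distinct states, represented by $\{0,2\}$, $\{1,2\}$ and $\{1,1'\}$. A congruence identifying $0$ and $2$ is therefore universal. One identifying $1$ and $2$ also identifies $1z=0$ and $2z=2$. One identifying $1$ and $1'$ also identifies $1x=2$ and $1'x=1'$, hence $1$ and $2$.

The words $z^2$ and $z^2x$ have types $(1,1)$ and $(2)$. Adding them as letters, we see that the presence of letters of these types does not by itself make a primitive automaton synchronizing.
\end{ex}

\subsection{A key property}

The next result is the heart of the proof of Theorem \ref{t:main}.

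\begin{pro}\label{p:key}
Suppose that $\A$ is reduced, that every letter has width at most two, and that some letter is not a permutation. Then every class has exactly two elements, and every letter maps every class bijectively onto a class. In particular, $\approx$ is a congruence.
\end{pro}

\begin{proof}
For a letter $t$, let $N(t)=Q\setminus(T(t)\cup R(t))$. This is the union of the cycles of $t$ with no tree attached. So $t$ permutes $N(t)$, and each state of $N(t)$ has exactly one preimage in $Q$. If $t$ is a permutation, then $N(t)=Q$. When $t$ is fixed we write $T,R,N,e$ for $T(t),R(t),N(t),e_t$.

\medskip
\noindent\textsc{Step 1.} \emph{If the letter $t$ is not a permutation, then $|R|=2$, and $T$ is a union of classes, each consisting of two states of equal level.}

Let $K\in\K$ meet $T$. By Lemma \ref{l:top} and \eqref{e:inj},
\[
2\le|K\cap T|=|(K\cap T)e|\le|R|\le2 .
\]
Hence $|R|=2$, the set $K\cap T$ consists of two states of equal level, and
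\begin{equation}\label{e:swap}
K\setminus Ke=K\cap T,\qquad Ke\setminus K=R .
\end{equation}
The second set in \eqref{e:swap} does not depend on $K$. So by Lemma \ref{l:diff}(ii), for each $a\in T$ there is a state $a^*\in T$, $a^*\neq a$, such that
\begin{equation}\label{e:pair}
K\cap T=\{a,a^*\}\qquad\text{whenever } a\in K\in\K .
\end{equation}
Clearly $(a^*)^*=a$, and so $a\approx a^*$.

Now let $p\approx a$, and choose $K\in\K$ containing $a$, and therefore $p$. If $p$ were periodic, then $Ke$ would contain $p$ but not $a$. So $p\in K\cap T=\{a,a^*\}$. Thus the class of $a$ is $\{a,a^*\}$.

\medskip
\noindent\textsc{Step 2.} \emph{For every letter $t$, both $R$ and $N$ are unions of classes.}

This is trivial if $t$ is a permutation. Otherwise take $K\in\K$ meeting $T$. By \eqref{e:swap}, a state of $R$ lies in exactly one of $K$ and $Ke$, whereas a state of $N$ lies in both or in neither. So no state of $R$ is a companion of a state of $N$. Together with Step 1 this proves the claim.

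\medskip
\noindent\textsc{Step 3.} \emph{Every letter $t$ maps each class contained in $N$ bijectively onto a class.}

Let $p,q\in N$ with $pt\approx qt$. Since $p$ and $q$ are the only preimages of $pt$ and $qt$, for every $K\in\K$ we have
\[
p\in K\iff pt\in Kt\iff qt\in Kt\iff q\in K .
\]
So the inverse of the permutation $t|_N$ preserves $\approx$. As $t|_N$ is a power of its inverse, it preserves $\approx$ too. Hence it permutes the classes in $N$.

\medskip
\noindent\textsc{Step 4.} \emph{No class is a singleton.}

Let $S$ be the set of states whose class is a singleton, and let $t$ be a letter. By Step 1, $S\cap T=\emptyset$. By Step 3, $(S\cap N)t\subset S$. If $R\ne\emptyset$, then by Steps 1 and 2 it is either one class or the union of two singleton classes. Since $Rt=R$, in both cases $(S\cap R)t\subset S$. Therefore $St\subset S$ for every letter $t$. Some letter has a transient state, so $S\ne Q$. Strong connectivity now forces $S=\emptyset$.

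\medskip
\noindent\textsc{Step 5.} \emph{Conclusion.}

Let $t$ be a letter that is not a permutation. By Steps 2 and 4, $R$ is a class, and $t$ maps it bijectively onto itself. Consider a class $\{a,a^*\}\subset T$, and take $K\in\K$ containing it. By \eqref{e:inj}, $at\ne a^*t$. If $a$ and $a^*$ have level one, then $\{at,a^*t\}=R$. If their level is larger, then $Kt\cap T=\{at,a^*t\}$, and this is a class by \eqref{e:pair}.

Together with Step 3, this shows that every letter maps every class bijectively onto a class. By strong connectivity all classes have the same size, and by Step 1 this size is two.
\end{proof}

\section{The proof of Theorem \ref{t:main}}\label{S3}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Assume that some letter is not a permutation. Then $|Q|\geq 2$. If $|Q|=2$, that letter has rank one. So we may assume that $|Q|\ge3$.

Suppose first that $\A$ is not strongly connected. If a non-empty set $P\subset Q$ is mapped into itself by every letter, then the partition of $Q$ into $P$ and singletons is a congruence. So $|P|=1$ or $P=Q$. Since a proper invariant set exists, there is a state $s$ fixed by every letter. It is unique, because two such states would form a proper invariant set of size two. For $q\ne s$, the set of states reachable from $q$ is invariant and is not a singleton, so it contains $s$. Sending the states to $s$ one after another, we obtain a word of rank one.

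Suppose now that $\A$ is strongly connected but not synchronizing. Then $\A$ is reduced. By Lemma \ref{l:top}(iii), no letter has deficiency one. The letters of deficiency zero have width zero, so every letter has width at most two. By Proposition \ref{p:key}, $\A$ has a congruence whose classes all have two elements. Since $|Q|\ge3$, this contradicts primitivity.
\end{proof}

For the second part we use the standard example of a primitive group that is not synchronizing; see \cite{ACS17}.

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Let $Q=\{1,\ldots,m\}^2$. Let $G$ be the group generated by the permutations of the first coordinate, the permutations of the second coordinate, and the exchange of the two coordinates. It has two orbits on pairs of distinct states: the pairs differing in one coordinate and the pairs differing in both. Since $m\ge3$, each orbit is the edge set of a connected graph on $Q$. Hence $G$ is primitive.

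Choose a permutation $\pi$ of $\{1,\ldots,m\}$ with cycle type $\lambda$, and define
\[
(i,j)t=(i\pi,i\pi).
\]
The periodic states of $t$ form the diagonal, and each of them has a preimage off the diagonal. So $t$ has type $\lambda$. The automaton $(Q,G\cup\{t\})$ is primitive because $G$ is. Every letter maps a pair of states differing in both coordinates to another such pair. Hence no word has rank one.
\end{proof}

\section{The proof of Theorem \ref{t:group}}\label{S4}

In the group case it is enough to find a single pair of distinct companions. The following lemma provides one among the states of largest level.

\begin{lem}\label{l:two}
Let $\A$ be strongly connected and reduced. Suppose that some word $t$ is not a permutation and has at most two non-trivial kernel classes. Then there are distinct states $p,q$ with $p\approx q$.
\end{lem}

\begin{proof}
Write $T=T(t)$ and $e=e_t=t^M$. Call a periodic state a \emph{root} if it has a transient preimage under $t$. A root also has a periodic preimage, so its full preimage is a non-trivial kernel class. Hence there are at most two roots.

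Let $\K_1$ be the family of those $K\in\K$ whose largest level is exactly one. It is non-empty: if $K\in\K$ has largest level $j\ge1$, then $Kt^{j-1}\in\K_1$. Let $K\in\K_1$. The word $t$ maps $K\cap T$ injectively into the set of roots, and $|K\cap T|\ge2$ by Lemma \ref{l:top}(ii). So there are exactly two roots $u$ and $v$, we have $|K\cap T|=2$, and $(K\cap T)t=\{u,v\}$. By Lemma \ref{l:top}(i),
\[
K\setminus Ke=K\cap T,\qquad Ke\setminus K=\{ut^{M-1},vt^{M-1}\}.
\]
The last set does not depend on $K$. So Lemma \ref{l:diff}(ii) gives
\begin{equation}\label{e:unique}
K,K'\in\K_1,\quad K\cap K'\cap T\ne\emptyset\quad\Longrightarrow\quad K\cap T=K'\cap T .
\end{equation}

The two non-trivial kernel classes of $t$ are the preimages of $u$ and $v$. Hence every transient state has at most one preimage. Let $L\geq 1$ be the largest level occurring in $Q$, and let $Z$ be the set of states of level $L$. Since $Zt^j\subset T$ for $0\le j\le L-1$, the map $t^{L-1}$ is injective on $Z$. Moreover, if $K\in\K$ meets $Z$, then
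\[
Kt^{L-1}\in\K_1,\qquad Kt^{L-1}\cap T=(K\cap Z)t^{L-1}.
\]
In particular $|K\cap Z|=2$.

Fix $K_0\in\K$ meeting $Z$, and write $K_0\cap Z=\{p,q\}$. Let $K\in\K$ contain $p$ or $q$. Applying \eqref{e:unique} to $Kt^{L-1}$ and $K_0t^{L-1}$, we get $(K\cap Z)t^{L-1}=\{p,q\}t^{L-1}$. By injectivity on $Z$ it follows that $K\cap Z=\{p,q\}$. Thus $p\approx q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:group}]
Let $G$ be primitive and let $f$ be as in the statement. The automaton $\A=(Q,G\cup\{f\})$ is strongly connected and primitive. Suppose that it is not synchronizing. Then it is reduced, so by Lemma \ref{l:two} the relation $\approx$ is not equality. Each element of $G$ permutes $\K$, and therefore preserves $\approx$. Since $G$ is primitive, $\approx$ is universal. This means that $\K=\{Q\}$, which is impossible because $f$ is not bijective.
\end{proof}

Neither hypothesis of Theorem \ref{t:group} can simply be dropped. The map used for Theorem \ref{t:main}(ii) with $m=3$ has three kernel classes and is not synchronized by a primitive group. The letter $z$ in Example \ref{e:five} has only two non-trivial kernel classes, so primitivity of the automaton is no substitute for primitivity of the group.

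\section{A final remark}\label{S5}

Proposition \ref{p:key} also describes the automata of Theorem \ref{t:main}(i) when primitivity is not assumed. Call $\A$ a \emph{double cover} of its quotient by a congruence if all blocks of the congruence have two elements and every letter is injective on every block.

\begin{thm}\label{t:tower}
Let $\A$ be a strongly connected automaton in which every letter has deficiency at most one or width at most two. Then there is a chain of quotients
\[
\A=\A_0\to\A_1\to\cdots\to\A_k
\]
in which all letters of $\A_k$ are permutations, and each step is either the quotient by the stability relation or a double cover. If $\A_k$ has $n$ states and $j$ of the steps are double covers, then $\A$ has rank $2^jn$.
\end{thm}

\begin{proof}
We first check that the hypothesis passes to quotients. Let $\varphi:Q\to\overline Q$ be a quotient map, and let $\bar t$ be the map induced by a letter $t$. A state outside $\overline Q\bar t$ has all its $\varphi$-preimages outside $Qt$, so the deficiency does not increase. If $\bar x\in R(\bar t)$, then $\bar x=\bar q\,\bar t^{\,i}$ for some transient $\bar q$ and some $i\ge|Q|$. Any $q\in\varphi^{-1}(\bar q)$ is transient, so $qt^i\in R(t)$. Thus $R(\bar t)\subset\varphi(R(t))$, and the width does not increase either. Strong connectivity is clearly inherited.

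Suppose that $\A_i$ has a letter that is not a permutation. If $\A_i$ is not reduced, take its quotient by $\sim$. If it is reduced, Lemma \ref{l:top}(iii) and Proposition \ref{p:key} show that it is a double cover of its quotient by $\approx$. In both cases the number of states decreases, so the construction terminates.

It remains to follow the rank along the chain. For a double cover, $Qw$ is a union of blocks for every word $w$, so $|Qw|=2|\overline Qw|$. For the quotient by $\sim$, the map $\varphi$ is injective on every member of $\K$, by \eqref{e:inj}. Hence $|\overline Qw|\ge|\varphi(Kw)|=r$ for all words $w$ and all $K\in\K$, and equality holds when $w$ has rank $r$. So this step preserves the rank. Finally, $\A_k$ has rank $n$.
\end{proof}

In particular, if such an automaton has no quotient with more than one state on which all letters act as permutations, then its rank is a power of two.

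For groups, the broader question of whether a primitive group of degree $n$ synchronizes every non-bijective map of rank greater than $n/2$ (see \cite{ABCRS16,ACS17}) is not settled here. Theorems \ref{t:main}(i) and \ref{t:group} answer it for maps of width at most two and for maps with at most two non-trivial kernel classes. When a minimal image can contain three or more states of largest level, one of them need no longer determine the others, and our argument does not produce companions.

\end{document}
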